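\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbb{R}\!\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\fl}{\operatorname{fl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

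\begin{document}

\title{\textbf{Clusters of points in saturated dg-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the saturated dg-categories with t-structure that are derived categories of coherent algebras, twisted by Morita equivalences, on proper algebraic spaces. The heart must be noetherian, and its simple objects must form a bounded family and fall into finite orthogonal \emph{clusters}, each governed by an algebra finite over its centre. We deduce a characterization of twisted derived categories of smooth and proper Deligne--Mumford stacks. This extends the reconstruction theorem of To\"en and Vaqui\'e to simple objects that are neither point-like nor pairwise orthogonal, and removes its openness and properness hypotheses. We also construct a saturated dg-category with a bounded system of points cogenerating a t-structure, which is not the twisted derived category of any smooth and proper algebraic space.
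\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Smooth and proper varieties are only one geometric source of saturated dg-categories. Deligne--Mumford stacks, orders of finite global dimension and noncommutative resolutions provide many others. One would like to recognize these examples among all saturated dg-categories, and to recover the space on which they live.

In \cite{tv2}, To\"en and Vaqui\'e study this question for twisted algebraic spaces. They start from a \emph{system of points} $\cP$ in a saturated dg-category $T$. This is a spanning set of pairwise orthogonal objects, each having the endomorphism dg-algebra of a skyscraper sheaf at a smooth point, and the same behaviour under the Serre functor. When $\cP$ is bounded and strongly cogenerates a \emph{perfect} and \emph{open} t-structure, they construct a smooth separated algebraic space $M_{\cP}$ and a dg-functor
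$$\phi_{\cP}:T^{op}\longrightarrow L^{\alpha}_{parf}(M_{\cP}),$$
which is an equivalence exactly when $M_{\cP}$ is proper \cite[Thm. 7.2]{tv2}. They point out that properness has to be checked separately, and that perfectness and openness are hard to express in terms of $T$ alone. A further restriction is that the simple coherent sheaves on an orbifold, or the simple modules over an order, are in general neither point-like nor orthogonal.

Our main result, theorem \ref{tmain}, removes these restrictions. Let $T$ be a saturated dg-category with a bounded t-structure, and let $\cP$ be the set of simple objects of the heart. We prove that there is a t-exact equivalence
$$T\simeq D^b\Coh(X,\cA),$$
with $X$ a \emph{proper} algebraic space and $\cA$ a coherent algebra on $X$ twisted by Morita equivalences, if and only if the following conditions hold.

\begin{enumerate}
\item The heart is noetherian.
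\item The set $\cP$ is bounded.
\item The set $\cP$ is a union of mutually orthogonal clusters.
\end{enumerate}

The first condition is all that we keep of perfectness and openness. Nothing is assumed about base changes of $T$. The second is the same as in \cite{tv2}.

The third replaces the notion of a system of points. A \emph{cluster} is a finite set of objects having the same derived morphisms as the simple modules over some algebra $R$ which is finite over its centre, this centre being complete, local and noetherian. Point objects correspond to $R=k[[t_1,\dots,t_d]]$. We impose no condition on dimensions or on the Serre functor, and $X$ may be singular or reducible.

Taking for $R$ the twisted group algebras $k[[V]]\rtimes_c\Gamma$, we characterize twisted derived categories of smooth and proper Deligne--Mumford stacks in characteristic zero (theorem \ref{tstack}). In the special case of point objects, the space $M_{\cP}$ of \cite{tv2} is always proper (corollary \ref{cpoints}).

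The space $X$ is no longer a moduli space of objects of $T$. We construct it by algebraizing each cluster and gluing the centres of the resulting algebras. The main difficulty is that the functors from $T$ to these charts are a priori only right t-exact. We prove their exactness in \S5, before $X$ is constructed. Properness is then a consequence of the equivalence.

Besides \cite{tv2}, the closest result we know is the theorem of Reiten and Van den Bergh \cite{rv}. It states that a connected saturated noetherian \emph{hereditary} category consists of modules over a finite dimensional algebra or over a hereditary order on a projective curve, and it needs no hypothesis on simple objects. The reconstruction of the centre of a noncommutative scheme by Burban and Drozd \cite{bd}, and the results on stacks of Chan--Lerner \cite{cl}, Lim--Polishchuk \cite{lp} and Ito--Olander \cite{io}, assume that a suitable space or stack exists. Our treatment of families follows Artin--Zhang \cite{az} and Abramovich--Polishchuk \cite{ap}. The algebraization step adapts the proof of Artin's theorem by Conrad and de Jong \cite{cdj}.

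The best statement one could hope for is that a bounded system of points alone forces $T$ to be the twisted derived category of an algebraic space. We show in \S8 that this is false, even if the system cogenerates a bounded t-structure. Two further examples show that neither boundedness nor finiteness over the centre can be dropped from our theorem. We do not know whether the t-structure can be dispensed with when the system of points is bounded and also open in the moduli stack of objects. \\

\textbf{Conventions:} The field $k$ is algebraically closed. Its characteristic is arbitrary, except in \S7 and \S8 where it is zero. Points of schemes are closed points unless otherwise stated. A \emph{curve} is a smooth connected affine curve.

\section{Saturated dg-categories and t-structures}

Let $T$ be a saturated dg-category, that is, a smooth, proper and triangulated one. We write $\widehat T$ for its completion under colimits, $T(E,F)$ for complexes of morphisms and $\Hom^i(E,F)$ for their cohomology. We fix a generator $G$ and denote the Serre functor by $S_T$, so that $T(E,F)^*\simeq T(F,S_TE)$.

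For a $k$-algebra $A$, not necessarily commutative, let $T_A$ be the dg-category of compact right $A$-modules in $\widehat T$. It is the thick subcategory generated by $G\otimes_kA$. For an affine scheme $Y$ of finite type we write $T_Y=T_{\cO(Y)}$. Its objects $\cF$ are called \emph{families}, and have derived fibres $\cF_y\in T$. A set $\cP$ of objects is \emph{bounded} if there is a finitely supported function $\nu$ with $\dim\Hom^i(G,x)\leq\nu(i)$ for all $x\in\cP$ and all $i$. We use the following facts from \cite[\S2.2, \S3.3]{tv1}.

\begin{itemize}
\item A right $A$-module $\cE$ in $\widehat T$ lies in $T_A$ if and only if $T(G,\cE)$ is perfect over $A$.
\item If $A$ is a filtered colimit of algebras $A_i$, every object of $T_A$ comes from some $T_{A_i}$.
\item The members of a bounded set all occur among the fibres of a single family.
\end{itemize}

Until the end of \S5, $T$ carries a bounded t-structure with noetherian heart $\cH$, and $\cP$ is the set of isomorphism classes of simple objects of $\cH$. The top cohomology of a nonzero object $E$ has a simple quotient, so $T(E,x)\neq0$ for some $x\in\cP$.

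The t-structure extends to $\widehat T$, compatibly with filtered colimits, with heart the locally noetherian category $\widehat\cH=\operatorname{Ind}\cH$ \cite[Prop. 2.13]{agh}. For a finitely generated commutative algebra $Z$, let $\cH_Z$ be the category of $Z$-modules in $\widehat\cH$ which are quotients of $E\otimes_kZ$ for some $E\in\cH$. By the Hilbert basis theorem for abelian categories \cite[\S B5]{az}, these are exactly the noetherian $Z$-modules in $\widehat\cH$. Hence an object of $T_Z$ has finitely many nonzero cohomology objects, all in $\cH_Z$.

\begin{lem}\label{lnak}
Let $Q\in\cH_Z$ and let $\m\subset Z$ be a maximal ideal with $Q=\m Q$. Then $Q$ is killed by some $f\notin\m$.
\end{lem}

\textit{Proof:} We first show that $\Hom^*(G,Q)$ is a finite $Z$-module for every $Q\in\cH_Z$. Since $G$ and $S_TG$ are bounded, $\Hom^i(G,-)$ vanishes on $\widehat\cH$ for $|i|$ large. An exact sequence $0\to Q'\to E\otimes_kZ\to Q\to0$ gives an exact sequence
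$$\Hom^i(G,E)\otimes_kZ\longrightarrow\Hom^i(G,Q)\longrightarrow\Hom^{i+1}(G,Q'),$$
and the claim follows by descending induction on $i$.

We now prove the lemma whenever $Q=(t_1,\dots,t_n)Q$ with $t_i\in\m$, by induction on $n$. Applying the induction hypothesis to $Q/t_nQ$ and inverting an element outside $\m$, we may assume that $t_n$ is surjective on $Q$. It is then bijective, as $Q$ is noetherian. By the usual Nakayama lemma $\Hom^*(G,Q)[f^{-1}]=0$ for some $f\notin\m$. Thus $Q[f^{-1}]=0$, and a power of $f$ kills $Q$. \hfill $\Box$ \\

The next lemma is a form of the open heart property of \cite{ap}.

\begin{lem}\label{lopen}
Let $\cF\in T_Y$ and $p\in Y$.
\begin{enumerate}
\item If $\cF_p\in T^{\leq0}$, then after shrinking $Y$ around $p$ the object $\cF$ and all its fibres lie in $\widehat T^{\leq0}$.
\item If $Y$ is a curve and $\cF_p\in\cH$, then after shrinking $Y$ around $p$ the family $\cF$ is a torsion-free object of $\cH_{\cO(Y)}$.
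\item If $Y$ is a curve, the fibres of a nonzero torsion-free object of $\cH_{\cO(Y)}$ are nonzero objects of $\cH$.
\end{enumerate}
\end{lem}

\textit{Proof:} $(1)$ If $H^m(\cF)$ is the top cohomology, then $H^m(\cF)/\m_p=H^m(\cF_p)$. When $m>0$, lemma \ref{lnak} shows that $H^m(\cF)$ vanishes near $p$, and we repeat.

$(2)$ For a local parameter $t$ at $p$ we have exact sequences
$$0\to H^i(\cF)/t\to H^i(\cF_p)\to\ker(t\,|\,H^{i+1}(\cF))\to0.$$
So $H^i(\cF)$ vanishes near $p$ for $i\neq0$, and $t$ is injective on $H^0(\cF)$. The torsion subobject of $H^0(\cF)$ is noetherian, and is therefore killed by a function not vanishing at $p$.

$(3)$ The fibre of $Q$ at a point with local parameter $t$ is $Q/tQ$, which is nonzero by lemma \ref{lnak}. \hfill $\Box$

\section{Families of simple objects}

In this section we assume that $\cP$ is bounded, and prove that belonging to $\cP$ is an open condition. In \cite[Thm. 6.1]{tv2} this is deduced from openness of the t-structure by means of Quot spaces. We use curves instead. Recall that any two points of an irreducible quasi-affine variety lie on the image of a curve.

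Fix a family $\mathbf x\in T_M$ whose fibres include all of $\cP$. Given $\cF\in T_Y$, represent the relative complex of morphisms from $\cF$ to $\mathbf x$ by a bounded complex of vector bundles on $Y\times M$, and let $W\to Y\times M$ be its scheme of $0$-cocycles. It is affine of finite type. It carries a morphism $f:\cF_W\to\mathbf x_W$, and every morphism $\cF_y\to\mathbf x_m$ occurs as a fibre $f_w$.

\begin{lem}\label{lquot}
Let $\cF$ be a family over a curve $C$, with $0\neq\cF_p\in\cH$. Suppose that infinitely many fibres of $\cF$ are not in $\cP$. Then there are a non-constant morphism of curves $C'\to C$ whose image contains $p$, and an exact sequence
$$0\longrightarrow\cF'\longrightarrow\cF_{C'}\longrightarrow\cF''\longrightarrow0$$
of nonzero torsion-free objects of $\cH_{\cO(C')}$. In particular $\cF_p\notin\cP$.
\end{lem}

\textit{Proof:} By lemma \ref{lopen} we may assume that $\cF$ is torsion-free, with all fibres nonzero objects of $\cH$. Over infinitely many points of $C$ there is then a point $w\in W$ such that $f_w$ is an epimorphism in $\cH$ with nonzero kernel and simple target. One of these points $w$ lies on a component of $W$ dominating $C$. Choose a curve $C_1\to W$ through $w$, non-constant over $C$. Applying lemma \ref{lopen} to the source, target and homotopy fibre of $f$, we see that over the field $k(C_1)$ the morphism $f$ is an epimorphism with nonzero kernel and target.

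Let $C'$ be the normalization of $C$ in $k(C_1)$. It is finite and flat over $C$, so $\cF_{C'}$ is torsion-free. We take for $\cF'$ and $\cF''$ the kernel and image of $\cF_{C'}\to\mathbf x_{k(C_1)}$. The last assertion follows from lemma \ref{lopen} $(3)$. \hfill $\Box$

\begin{prop}\label{psimple}
For every $\cF\in T_Y$, the set $Y^s$ of points $y$ with $\cF_y\in\cP$ is open.
\end{prop}

\textit{Proof:} For curves this is lemma \ref{lquot}. In general it suffices to show that, if $Y$ is irreducible and $Y^s\neq\emptyset$, the complement of $Y^s$ is not dense. By the case of curves, $Y^s$ is dense. By lemma \ref{lopen} $(1)$, no fibre then lies in $T^{\leq-1}$, and after shrinking $Y$ all fibres lie in $T^{\leq0}$. So for $y\notin Y^s$ there is a nonzero, non-invertible morphism from $\cF_y$ to a simple object.

The set of $w\in W$ for which $f_w$ is nonzero and non-invertible is constructible. Write it as a finite union of irreducible locally closed subsets. If the complement of $Y^s$ is dense, one of them, say $W_1$, dominates $Y$ and contains a point where the target of $f$ is simple. As $Y^s$ is dense, $W_1$ also contains a point where the source is simple. Join the two points by a curve in $W_1$. At a general point of this curve both source and target are simple, which contradicts Schur's lemma. \hfill $\Box$ \\

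Replacing $M$ by a finite disjoint union of affine open subsets, we assume from now on that the fibres of $\mathbf x$ are exactly the members of $\cP$.

\section{Clusters and twisted algebras}

A \emph{local model} is a $k$-algebra $R$ which is a finite module over its centre $Z(R)$, where $Z(R)$ is a complete noetherian local ring with residue field $k$. Let $\fl(R)$ be the category of $R$-modules of finite length. By the Artin--Rees lemma, $D^b(\fl(R))$ is the full sub-dg-category of $D(R)$ of complexes with finite dimensional total cohomology. The centre of the category $\fl(R)$ is $Z(R)$. As this ring is local, the simple $R$-modules cannot be split into two nonempty mutually orthogonal sets.

\begin{df}\label{dcluster}
A \emph{cluster} in $T$, with local model $R$, is the image $B$ of the set of simple $R$-modules under a fully faithful dg-functor
$$\iota:D^b(\fl(R))\longrightarrow T.$$
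A \emph{system of clusters} is a set of isomorphism classes of objects, partitioned into clusters, such that $T(x,y)\simeq0$ whenever $x$ and $y$ lie in different clusters.
\end{df}

We write $\langle B\rangle$ for the essential image of $\iota$. Being a cluster is a condition on the dg-algebra of endomorphisms of $\bigoplus_{x\in B}x$. As $T$ is proper, $R$ has finite global dimension. If $B\subset\cP$, then $\iota$ identifies $\fl(R)$ with the category $\cH_B$ of finite length objects of $\cH$ with composition factors in $B$. \\

\textbf{Example.} Suppose that $T(x,x)$ is quasi-isomorphic to an exterior algebra on $d$ generators of degree $1$. Then $\{x\}$ is a cluster with model $k[[t_1,\dots,t_d]]$, by Koszul duality. Thus a system of points in the sense of \cite{tv2} is a system of clusters. \\

On the geometric side we need algebras that are glued by Morita equivalences. Let $X$ be a separated algebraic space of finite type. For an \'etale covering $p:U\to X$ by an affine scheme, we write $U_n$ for the $(n+1)$-fold fibre product of $U$ over $X$.

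\begin{df}\label{dtw}
A \emph{twisted algebra} $\cA$ on $X$ consists of such a covering, a coherent $\cO_U$-algebra $A$, an invertible $(p_1^*A,p_2^*A)$-bimodule $K$ over $\cO_{U_1}$, and an isomorphism of bimodules
$$\delta:p_{13}^*K\simeq p_{12}^*K\otimes_{p_2^*A}p_{23}^*K$$
on $U_2$, which is coassociative on $U_3$. An \emph{$\cA$-module} is an $A$-module $N$ with an isomorphism $p_1^*N\simeq K\otimes_{p_2^*A}p_2^*N$ compatible with $\delta$.
\end{df}

We denote the category of $\cA$-modules by $\QCoh(X,\cA)$, and the subcategory where $N$ is finitely generated by $\Coh(X,\cA)$. Every coherent $\cO_X$-algebra defines a twisted algebra. For $A=\cO_U$ one recovers $\mathbb G_m$-gerbes and twisted sheaves.

\section{Charts}

In this section and the next, $\cP$ is a bounded system of clusters.

Let $A$ be an algebra which is finite over its centre $Z$, with $Z$ finitely generated. Put $U=\Spec Z$ and let $\cE\in T_A$. We have an adjunction
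$$\phi:\widehat T\rightleftarrows D(A):\psi,\qquad\psi(N)=\cE\otimes^{\mathbb L}_AN,$$
where, for $E\in T$, $\phi(E)$ is the $A$-dual of the perfect module $T(E,\cE)$. For $u\in U$, the completion $\widehat A_u$ is a local model with centre $\widehat Z_u$. We regard $D_u:=D^b(\fl(\widehat A_u))$ as a full sub-dg-category of $D(A)$, and we have $\psi(D_u)\subset T$.

\begin{df}
A point $u\in U$ is \emph{good} if $\psi$ is fully faithful on $D_u$, and the image $B_u$ of the set of simple $\widehat A_u$-modules is one of the clusters of $\cP$. The pair $(A,\cE)$ is a \emph{chart} if all points are good. It is an \emph{atlas} if moreover every cluster of $\cP$ is of the form $B_u$.
\end{df}

We use two approximation results. Let $P=k[[t_1,\dots,t_r]]$, with maximal ideal $\m$, and let $P^h\subset P$ be the henselization of $k[t_1,\dots,t_r]$ at the origin.

\begin{itemize}
\item For a finitely generated $P^h$-subalgebra $\Lambda\subset P$ and any $\ell$, there is a morphism of $P^h$-algebras $\Lambda\to P^h$ congruent to the inclusion modulo $\m^\ell$ \cite{ar1}.
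\item Let $P^a\to P^b\to P^c$ be an exact sequence. For $\ell$ large, any complex congruent to it modulo $\m^\ell$ has a cokernel with the same $\m$-adic associated graded module \cite[\S3]{cdj}.
\end{itemize}

\begin{prop}\label{palg}
Let $B\subset\cP$ be a cluster with model $R$. There is a pair $(A,\cE)$ with a good point $u_0$ such that $B_{u_0}=B$. If $R$ is the completion at a point of an algebra $A_0$, finite over its finitely generated centre $Z_0$, we can take $A=A_0\otimes_{Z_0}Z$ with $Z$ \'etale over $Z_0$.
\end{prop}

\textit{Proof:} Choose a surjection $P\to Z(R)$. For a perfect $R$-module $N$, put
$$\psi_R(N)=\operatorname{holim}_n\ \iota\big(N\otimes^{\mathbb L}_PP/(t_1^n,\dots,t_r^n)\big)\in\widehat T.$$
Then $\psi_R(N)=\cE_R\otimes_R^{\mathbb L}N$, where $\cE_R=\psi_R(R)$. The Koszul complex shows that $\iota(N)\to\psi_R(N)$ is an equivalence for $N$ simple, hence for all $N\in D^b(\fl(R))$. The complex $T(G,\cE_R)$ is derived $\m$-complete, and its derived fibre $T(G,\iota(R\otimes^{\mathbb L}_Pk))$ is finite dimensional. It is therefore perfect over $P$, and so also over $R$, which has finite global dimension. Thus $\cE_R\in T_R$.

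Choose an exact sequence $P^a\to P^b\to P^c\to R\to0$. For $\Lambda\subset P$ large enough, both matrices are defined over $\Lambda$, the cokernel $R_\Lambda$ is a $\Lambda$-algebra inducing $R$, and $\cE_R$ comes from an object of $T_{R_\Lambda}$. Base change along an approximation $\Lambda\to P^h$ of large order $\ell\geq2$ gives a finite $P^h$-algebra $A^h$ and an object $\cE^h\in T_{A^h}$. The completion $R'$ of $A^h$ satisfies
$$R'/\m^\ell R'=R/\m^\ell R,\qquad\dim R'/\m^nR'=\dim R/\m^nR\quad\text{for all }n.$$
Moreover $\cE^h$ and $\cE_R$ define the same functor on $R/\m^\ell R$-modules. So $\cE^h$ induces an exact functor
$$F:\fl(R')\longrightarrow\cH_B\simeq\fl(R)$$
which is the identity on $R/\m^\ell R$-modules, and hence preserves dimensions.

For $n\geq\ell$, the right $R'/\m^nR'$-module $F(R'/\m^nR')$ is cyclic by Nakayama's lemma. By a count of dimensions it is free of rank one. Choosing compatible generators, we find that $F$ is restriction along a morphism $\rho:R\to R'$ which is the identity modulo $\m^\ell$. This morphism respects the $\m$-adic filtrations and is surjective on associated graded rings. By the equality of dimensions it is an isomorphism. Thus $F$ is an equivalence. So is the t-exact functor $D^b(\fl(R'))\to\langle B\rangle$ defined by $\cE^h$, because on both sides the groups $\Hom^i$ between objects of the heart are the Yoneda extension groups.

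Finally $(A^h,\cE^h)$ comes from a pair $(A,\cE)$ over an \'etale neighbourhood of the origin. As $Z(R')$ is local, there is a unique point $u_0$ above the origin, and it is good.

For the last assertion, take the $t_i$ to be generators of $Z_0$, take the presentation to be defined over $k[t_1,\dots,t_r]$, and set $R_\Lambda=A_0\otimes_{k[t]}\Lambda$. \hfill $\Box$

\begin{prop}\label{pgood}
For any pair $(A,\cE)$, the good points form an open subset of $U$.
\end{prop}

\textit{Proof:} Let $u_0$ be good and put $B=B_{u_0}$. We shrink $U$ around $u_0$ several times. \\

\textit{Step 1: full faithfulness.} We have $\phi\psi=K\otimes^{\mathbb L}_A-$, where $K=\phi(\cE)$ is a perfect $A$-bimodule. Let $K'$ be the homotopy fibre of the counit $K\to A$. Its cohomology is coherent on $U\times U$. The functor $\psi$ is fully faithful on $D_u$ if and only if $\RHom_A(K'\otimes^{\mathbb L}_As,s')=0$ for all simple modules $s,s'$ at $u$. By Nakayama's lemma this means that $(u,u)$ is outside the support of $K'$.

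We may therefore assume that this support misses the diagonal. Then $K\simeq A\oplus K'$, and for $N\in D_u$ the complex $\phi\psi(N)$ is the sum of $N$ and a complex supported away from $u$. Also $A$ is a perfect bimodule. \\

\textit{Step 2: simple modules go to simple objects.} Simple $A$-modules have bounded dimension. Let $\Rep_n$ be the scheme of $A$-module structures on $k^n$, and let $\Rep_n^s$ be the open subset of simple ones. The central character defines a morphism $\Rep_n^s\to U$.

Suppose that $u_0$ lies in the closure of the image of a closed subset $Y\subset\Rep^s_n$. Then there are a curve $C$ and a morphism $C\to U$, sending a point $p$ to $u_0$, which lifts to $Y$ on $C-p$. As $A$ is finite over $Z$, the module $N=A\cdot\cO(C)^n\subset\cO(C-p)^n$ is locally free of rank $n$ over $C$. It satisfies
\begin{equation}\label{ecurve}
N_p\in\fl(\widehat A_{u_0}),\qquad N_q\in Y\quad\text{for }q\neq p.
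\end{equation}

We apply this to $Y=\{s:\psi(s)\notin\cP\}$, which is closed by proposition \ref{psimple}. The family $\psi(N)$ satisfies the hypotheses of lemma \ref{lquot}. After replacing $C$, it has a torsion-free quotient $\cF''$ such that $\cF''_p$ is a nonzero proper quotient of $\psi(N_p)$. Shrink $C$ so that $p$ is defined by a function $t$. Since $u_0$ is good, $\cF''/t^m=\psi(N''_m)$ for a unique quotient $N''_m$ of $N/t^mN$, and this quotient inherits the action of $t$. Its dimension is $mn''$, with $0<n''<n$. So $\lim N''_m$ is a quotient $A[[t]]$-module of $N\otimes k[[t]]$, of rank $n''$ over $k[[t]]$. This is impossible, as $A\otimes_kk(C)\to M_n(k(C))$ is surjective by Burnside's theorem.

We may thus assume that $B_u\subset\cP$ for all $u$. As $\widehat A_u$ is a local model, $B_u$ is contained in a single cluster. A given cluster contains $B_u$ for only finitely many $u$: by step 1, if $x\in B_u$ then $u$ is an isolated point of the support of $\phi(x)$.

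Suppose now that $E\in T$ satisfies $T(E,y)=0$ for all $y\in\cP$ outside one cluster. Then $\phi(E)$ has finite support. Let $\phi_u(E)\in D_u$ be its summand at $u$. The unit gives a triangle
\begin{equation}\label{etri}
E'\longrightarrow E\longrightarrow\psi\phi_u(E),\qquad T(E',x)=0\quad\text{for all }x\in B_u.
\end{equation}

\textit{Step 3: $\phi$ is also a right adjoint on $D_u$.} The inclusion $A\to K$ defines a natural morphism
$$\theta_{N,E}:T(\psi N,E)\longrightarrow\RHom_A(\phi\psi N,\phi E)\longrightarrow\RHom_A(N,\phi E).$$
We claim that it is a quasi-isomorphism for $E\in T$, $N\in D_u$ and $u$ near $u_0$.

Consider first $u=u_0$. For $x\in\langle B\rangle$ and $y\in\cP-B$ we have $T(S_T^{-1}x,y)=T(y,x)^*=0$. In the triangle \eqref{etri} for $E=S_T^{-1}x$, we then have $T(E',y)=0$ for every $y\in\cP$, and so $E'=0$. Hence $S_T^{-1}$ preserves $\langle B\rangle$.

Any $N\in D_{u_0}$ is perfect, and $N^\dagger=\RHom_A(N,A)^*$ lies in $D_{u_0}$. We have
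$$\RHom_A(N,\phi E)\simeq\RHom_A(\phi E,N^\dagger)^*\simeq T(S_T^{-1}\psi N^\dagger,E).$$
By the Yoneda lemma, $\theta_{N,-}$ comes from a morphism between two objects of $\langle B\rangle$. By step 1, $\theta_{N,E}$ is a quasi-isomorphism for $E\in\langle B\rangle$. So this morphism is invertible, which proves the claim at $u_0$.

The universal module over $\Rep_n$ is perfect over $A\otimes_k\cO(\Rep_n)$, because $A$ is a perfect bimodule. The morphisms $\theta_{N,G}$ are therefore the derived fibres of a morphism between bounded coherent complexes on $\Rep_n$. The locus $\Omega_n$ where they are quasi-isomorphisms is open, and contains all modules supported at $u_0$. This excludes \eqref{ecurve} for $Y=\Rep_n^s-\Omega_n$. After shrinking $U$, the morphism $\theta_{s,G}$ is thus a quasi-isomorphism for all simple $s$, and the claim follows by d\'evissage. \\

\textit{Step 4: $B_u$ is a whole cluster.} Let $B'$ be the cluster containing $B_u$, and consider \eqref{etri} for $E=y\in B'$. The point $u$ is outside the support of $\phi(E')$. By step 3, $T(\psi N,E')=0$ for all $N\in D_u$, so the triangle splits. As $y$ is indecomposable, there are two cases. Either $y\in\psi(D_u)$, and then $y\in B_u$. Or $y=E'$ is orthogonal to $B_u$ on both sides. A cluster does not split into mutually orthogonal subsets, so $B'=B_u$. \hfill $\Box$

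\begin{cor}\label{catlas}
There exists an atlas. For any chart and any $x\in\cP$, the complex $\phi(x)$ is concentrated in degree $0$.
\end{cor}

\textit{Proof:} If $u$ is in the support of $\phi(x)$, then $x\in B_u$ by orthogonality of clusters. So $x=\psi(s)$, and $\phi(x)\simeq s$ near $u$ by step 1. This proves the second assertion.

It follows that the bounded coherent complex $\phi(\mathbf x)$ on $U\times M$ has all its derived fibres over $M$ in degree $0$. It is thus a coherent sheaf flat over $M$, and the image of its support in $M$ is open. This image consists of the points $m$ such that $\mathbf x_m$ belongs to some $B_u$. By propositions \ref{palg} and \ref{pgood} these open sets cover $M$ as the chart varies. Finitely many suffice, and the product of the corresponding algebras gives an atlas. \hfill $\Box$

\section{Exactness}

We fix an atlas $(A,\cE)$, and write $\phi^i=H^i\phi$.

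\begin{thm}\label{texact}
The functors $\phi$ and $\psi$ are t-exact, and $\phi$ is faithful on $\widehat\cH$.
\end{thm}

\textit{Proof:} The members of $\cP$ are exactly the $\psi(s)$ with $s$ simple, and $\RHom_A(\phi E,s)=T(E,\psi s)$. Considering simple quotients of top cohomology, we see that $\phi$ is right t-exact and that
\begin{equation}\label{econs}
\phi^0(E)\neq0\qquad\text{for all }0\neq E\in\cH.
\end{equation}

By adjunction $\psi$ is left t-exact. Write $Z$ as a quotient of a polynomial ring $Z'$. Then $\cE\in T_{Z'}$, and its fibres $\psi(A\otimes^{\mathbb L}_{Z'}k)$ lie in $T^{\leq0}$. By lemma \ref{lopen} we have $\cE\in\widehat T^{\leq0}$. Hence $\psi$ is t-exact, and it sends finitely generated $A$-modules to $\cH_Z$.

Let $\cS\subset\cH$ consist of the objects all of whose subquotients $F$ have $\phi(F)$ concentrated in degree $0$. This is a Serre subcategory. It contains the objects of finite length, by corollary \ref{catlas}. We show that $\cS=\cH$. This gives the exactness of $\phi$, and faithfulness then follows from \eqref{econs}.

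Suppose that $\cS\neq\cH$. As $\cH$ is noetherian, there is an object $E\notin\cS$ whose proper quotients all lie in $\cS$. It has no nonzero subobject in $\cS$. For $0\neq E'\subset E$ and $i<0$, the map $\phi^i(E')\to\phi^i(E)$ is bijective. Since $E\notin\cS$, the finite $Z$-module $\Theta=\phi^i(E)$ is therefore nonzero for some $i<0$.

Let $q:\widehat\cH\to\widehat\cH/\operatorname{Ind}\cS$ be the quotient functor \cite{ga}. The object $qE$ is simple, and its endomorphisms form the division algebra
$$\Delta=\mathop{\mathrm{colim}}_{0\neq E'\subset E}\Hom(E',E).$$
By the bijections above, $\Delta$ acts $Z$-linearly on $\Theta$. So it acts on a nonzero finite dimensional space $\Theta/\m\Theta$, and hence $\Delta=k$. Consequently every subobject of $qE\otimes_kZ$ has the form $qE\otimes_kI$ for a unique subspace $I\subset Z$.

Put $N=\phi^0(E)$, and let $\eta:E\to\psi(N)$ be adjoint to $\phi(E)\to N$. We claim that the induced morphism
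$$E\otimes_kZ\longrightarrow\psi(N)$$
is an epimorphism. By lemma \ref{lnak} it suffices to prove that $E\to\psi(N/\m N)$ is an epimorphism for every maximal ideal $\m$. If it is not, its cokernel has a simple quotient. The corresponding point of $U$ is good, so this quotient comes from a nonzero morphism $N/\m N\to s$. The composite $E\to\psi(s)$ is zero, whereas its adjoint $N\to s$ is not. This proves the claim.

It follows that $q\psi(N)\simeq qE\otimes_kZ/I$ for an ideal $I$. If $I$ were contained in a maximal ideal $\m$, we would get $q\psi(N/\m N)\simeq qE\neq0$. But $\psi(N/\m N)$ has finite length, and so lies in $\cS$. Hence $q\psi(N)=0$, and the image $E''$ of $\eta$ belongs to $\cS$.

In particular $\phi^{-1}(E'')=0$, and the sequence
$$0\longrightarrow\phi^0(\ker\eta)\longrightarrow\phi^0(E)\longrightarrow\phi^0(E'')$$
is exact. The last arrow is injective, since its composite with $\phi^0(E'')\to\phi^0\psi(N)\to N$ is the identity. By \eqref{econs} we get $\ker\eta=0$. So $E=E''\in\cS$, a contradiction. \hfill $\Box$

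\section{Reconstruction theorem}

We first glue the centres. We keep the hypotheses and the atlas of \S5. By theorem \ref{texact}, $K=\phi\psi(A)$ is now an ordinary bimodule, finite over $Z\otimes_kZ$, and $\phi\psi=K\otimes_A-$. Let $U_1\subset U\times U$ be the closed subscheme defined by the annihilator of $K$.

\begin{prop}\label{pspace}
The subscheme $U_1$ is an \'etale equivalence relation. The quotient $X=U/U_1$ is a separated algebraic space of finite type, whose points correspond to the clusters. The pair $(A,K)$ underlies a twisted algebra $\cA$ on $X$, and $\phi$ induces an equivalence $\cH\simeq\Coh(X,\cA)$.
\end{prop}

\textit{Proof:} For $u\in U$, the functor $\psi$ restricts to an equivalence $\psi_u:\fl(\widehat A_u)\simeq\cH_{B_u}$, with inverse $\phi_u$. It identifies $\widehat Z_u$ with the centre of $\cH_{B_u}$.

Apply $\phi\psi$ to the modules $A/\m_v^nA$ and pass to the limit. We find that the completion of $K$ at $(u,v)$ is zero if $B_u\neq B_v$. If $B_u=B_v$, it is the invertible $(\widehat A_u,\widehat A_v)$-bimodule representing the equivalence $\phi_u\psi_v$. Such a bimodule is faithful over both centres, and their actions correspond under the isomorphism
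$$\widehat Z_u\simeq Z(\cH_{B_u})\simeq\widehat Z_v$$
(compare \cite[\S2]{bd}). Annihilators commute with completion, so the formal neighbourhood of $(u,v)$ in $U_1$ is the graph of this isomorphism.

Hence both projections $U_1\to U$ are \'etale. Reflexivity, symmetry and transitivity can be checked on formal neighbourhoods, where they follow from this description. The quotient is separated because $U_1$ is closed. The same description shows that $K$ is an invertible $(p_1^*A,p_2^*A)$-bimodule on $U_1$.

The bimodule $K\otimes_AK$ is the module of sections of $p_{12}^*K\otimes_{p_2^*A}p_{23}^*K$ on $U_2$. So the comultiplication of the comonad $\phi\psi$ defines a coassociative morphism $\delta$ as in definition \ref{dtw}. Its completion at $(u,v,w)$ represents the unit $\phi_u\psi_w\to\phi_u\psi_v\phi_v\psi_w$, which is invertible. Thus $\cA=(A,K,\delta)$ is a twisted algebra.

The functor $\phi$ is exact and faithful on $\widehat\cH$ and has a right adjoint. By the Barr--Beck theorem it identifies $\widehat\cH$ with the category of $\phi\psi$-comodules. A coassociative map $N\to K\otimes_AN$ is the same as a morphism $c:p_1^*N\to K\otimes_{p_2^*A}p_2^*N$ compatible with $\delta$.

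As in ordinary descent, $c$ is counital if and only if it is invertible. Indeed the counit identifies the restriction of $K$ to the diagonal with $A$, and there $c$ is an idempotent, which is the identity if $c$ is invertible. For the converse, pull back the compatibility with $\delta$ along $(u,v)\mapsto(u,v,u)$ and $(u,v)\mapsto(v,u,v)$.

Hence $\widehat\cH\simeq\QCoh(X,\cA)$. An object $E$ is noetherian if and only if $\phi(E)$ is finitely generated, so $\cH\simeq\Coh(X,\cA)$. \hfill $\Box$ \\

We can now prove the main theorem.

\begin{thm}\label{tmain}
Let $T$ be a saturated dg-category with a bounded t-structure. The following are equivalent.
\begin{enumerate}
\item[(a)] The heart is noetherian, and its simple objects form a bounded system of clusters.
\item[(b)] There are a proper algebraic space $X$, a twisted algebra $\cA$ on $X$ and a t-exact quasi-equivalence
$$T\simeq D^b\Coh(X,\cA).$$
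\end{enumerate}
In this case $X$ can be chosen so that its points are the clusters, and the completion of $\cA$ at a cluster with model $R$ is Morita equivalent to $R$, with centre the completed local ring of $X$.
\end{thm}

\textit{Proof:} Assume (a), and take $(X,\cA)$ from proposition \ref{pspace}. The last assertion holds by construction.

Totalization of complexes defines a dg-functor $D^b(\cH)\to T$. By \cite[Prop. 3.1.16]{bbd} it is a quasi-equivalence provided every morphism $E\to F[n]$, with $E,F\in\cH$ and $n>0$, is killed by a monomorphism $F\to F'$ in $\cH$. Embed $\phi(F)$ in an injective $A$-module $I$. The adjoint morphism $F\to\psi(I)$ is a monomorphism by theorem \ref{texact}, and
$$\Hom^n(E,\psi I)=\Ext^n_A(\phi E,I)=0.$$
As $E$ is compact, a large enough noetherian subobject $F'\subset\psi(I)$ has the required property.

Suppose that $X$ is not proper. By Chow's lemma there is a finite morphism $f:C\to X$ from an affine curve, as in \cite[Lem. 7.3]{tv2}. The module $E=\bigoplus H^i(G)$ has support $X$, because $T(G,x)\neq0$ for all $x\in\cP$. So the infinite dimensional algebra $\cO(C)$ acts faithfully on the object $f_*\cO_C\otimes_{\cO_X}E$ of $\cH$. This contradicts the properness of $T$, and (b) follows.

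Assume now (b). The forgetful functor $p^*$ from $\QCoh(X,\cA)$ to $A$-modules is exact and faithful, so the heart is noetherian. It has an exact right adjoint $p_*$, with $p^*p_*=K\otimes_A-$. Any module $F$ is the union of its coherent submodules $F\cap p_*N$, for $N\subset p^*F$ finitely generated. Extension groups of coherent modules can thus be computed in $\QCoh(X,\cA)$, and we get
$$T(E,p_*N)\simeq\RHom_A(p^*E,N)\qquad\text{for }N\text{ of finite length}.$$
If $N$ is supported at $u$, then $p^*p_*N$ is supported over $p(u)$, and its summand at $u$ is $N$. It follows that the simple objects are the $p_*s$ with $s$ simple, that $p_*$ is fully faithful on $D^b(\fl(\widehat A_u))$, and that simple objects over distinct points of $X$ are orthogonal. Since $\widehat A_u$ is a finite product of local models, we obtain a system of clusters.

Finally the modules $s$ have bounded dimension, so $\dim\Ext^i_A(p^*G,s)$ is bounded for each $i$. These groups vanish for $|i|$ large, as in the proof of lemma \ref{lnak}. The system is therefore bounded. \hfill $\Box$

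\begin{cor}\label{cpoints}
If (a) holds and all local models are power series rings, then $T\simeq L^\alpha_{parf}(X)$ with $X$ smooth and proper and $\alpha\in H^2_{et}(X,\mathbb G_m)$. In particular, under the hypotheses of \cite[Thm. 7.2]{tv2}, the space $M_{\cP}$ is always proper and $\phi_{\cP}$ is always a quasi-equivalence.
\end{cor}

\textit{Proof:} By proposition \ref{palg} we can take $A=\cO_U$ with $U$ smooth, so that $\cA$ is a gerbe. The hypotheses of \cite{tv2} imply (a) by \cite[Lem. 5.5]{tv2}. The skyscraper sheaves then define a surjection $X\to M_{\cP}$. Its target is separated and of finite type \cite[Thm. 6.1]{tv2}, hence proper. \hfill $\Box$

\section{Orbifold points}

From now on $k$ has characteristic zero. An \emph{orbifold point} is a cluster whose model is a twisted group algebra $k[[V]]\rtimes_c\Gamma$. Here $V$ is a finite dimensional vector space, $\Gamma\subset GL(V)$ is a finite subgroup and $c\in Z^2(\Gamma,k^*)$. These data may depend on the cluster.

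\begin{thm}\label{tstack}
Let $T$ be a saturated dg-category with a bounded t-structure. The following are equivalent.
\begin{enumerate}
\item[(a)] The heart is noetherian, and its simple objects form a bounded system of orbifold points.
\item[(b)] There are a smooth and proper Deligne--Mumford stack $\cX$, a class $\alpha\in H^2_{et}(\cX,\mathbb G_m)$ and a t-exact quasi-equivalence $T\simeq D^b\Coh(\cX,\alpha)$.
\end{enumerate}
In (b) one can take $\cX$ with trivial generic stabilizers.
\end{thm}

\textit{Proof:} Assume (b). \'Etale locally on its proper coarse space $X$, the stack is a quotient $[W/\Gamma']$ by a finite group, and $\alpha$ comes from a cocycle $c'$ of $\Gamma'$. So $\Coh(\cX,\alpha)=\Coh(X,\cA)$, for a twisted algebra with completions $k[[V]]\rtimes_{c'}\Gamma'$. Let $\Gamma_0$ be the kernel of the action of $\Gamma'$ on $V$. By Clifford theory each block of this completion is Morita equivalent to some $k[[V]]\rtimes_c\Gamma$, where $\Gamma\subset\Gamma'/\Gamma_0$ is the stabilizer of an irreducible $c'$-representation of $\Gamma_0$. The proof of theorem \ref{tmain} now gives (a).

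Assume (a). By proposition \ref{palg} there is an atlas with
$$A=\prod_j\cO(W_j)\rtimes_{c_j}\Gamma_j,$$
where $\Gamma_j$ acts generically freely on the smooth affine scheme $W_j$. Thus $A$-modules are sheaves on $\cU=\coprod[W_j/\Gamma_j]$ twisted by a gerbe $\beta$, and $U$ is the coarse space of $\cU$. We descend $(\cU,\beta)$ to the proper space $X$ of theorem \ref{tmain}. For the stack we use the principle that it is determined by its coarse space and its ramification (see \cite{gs}).

Over a component $Y$ of the normal scheme $U_1$, write the two pull-backs of $\cU$ as $[W'/\Gamma']$ and $[W''/\Gamma'']$. Let $O$ be the strict henselization of $Y$ at a point of codimension one, with uniformizer $\pi$. Over $O$ each stack has the form $[\Spec O[\pi^{1/e}]/\mu_e]$, and its gerbe is trivial. The integer $e$ is the number of simple coherent sheaves. As $K$ is an equivalence, it is the same on both sides.

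The normalization $W$ of $W'\times_YW''$ is therefore \'etale in codimension one over both factors. By purity of the branch locus it is \'etale over both. It is then a $\Gamma''$-torsor over $W'$ and a $\Gamma'$-torsor over $W''$, whence
$$[W'/\Gamma']\simeq[W/\Gamma'\times\Gamma'']\simeq[W''/\Gamma''].$$
These isomorphisms are the identity over a dense open set on which the stacks are schemes. As the stacks are normal and separated, they satisfy the cocycle condition, up to a unique $2$-isomorphism. So $\cU$ descends to a smooth Deligne--Mumford stack $\cX$, proper over $X$.

Over $O$, the bimodule $K$ now defines an $O$-linear autoequivalence of the category of quasi-coherent sheaves on $[\Spec O[\pi^{1/e}]/\mu_e]$. It preserves the sheaf of rational functions, which is the only simple object of the generic fibre. The nonzero coherent subsheaves of this sheaf are the $\pi^{j/e}O[\pi^{1/e}]$, for $j\in\mathbb Z$. They form a chain, which the autoequivalence must translate. They are projective generators, and morphisms between them are multiplications by elements of $\operatorname{Frac}O$. So the autoequivalence is the tensor product with a line bundle.

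This means that, in codimension one, the action of $\cO(W')\otimes\cO(W'')$ on $K$ extends to $\cO(W)$, and makes $K$ a line bundle on $W$. But $K$ is projective over $p_1^*A$, hence reflexive over $Y$. So $K$ is a reflexive $\cO(W)$-module of rank one, and it is invertible since $W$ is smooth. With its twisted action of $\Gamma'\times\Gamma''$, it is an isomorphism between the two pull-backs of $\beta$.

The isomorphism $\delta$ is linear over the structure sheaf of $\cX\times_XU_2$, since it is so generically. Thus $(K,\delta)$ is a descent datum for $\beta$. It defines a gerbe $\alpha$ on $\cX$ with $\Coh(\cX,\alpha)=\Coh(X,\cA)$. \hfill $\Box$

\section{Three examples}

Each of the following examples lacks exactly one of the three conditions listed in the introduction. \\

\textbf{A system of points with no underlying algebraic space.} Following \cite{tv2}, a system of points $\cP$ \emph{cogenerates} a t-structure if
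$$T^{\leq0}=\{E:\Hom^i(E,x)=0\text{ for all }i<0,\ x\in\cP\}.$$
Every nonzero object of the heart then maps non-trivially to a member of $\cP$, so the cogeneration is strong. The example uses different Fourier--Mukai models on different fibres of an elliptic fibration, in the spirit of the non-geometric fibrations of string theory \cite{hmw}.

\begin{prop}
There is a saturated dg-category $T$, with a bounded system of points of dimension $2$ cogenerating a bounded t-structure, which is not equivalent to $L^\alpha_{parf}(X')$ for any smooth and proper algebraic space $X'$ and any $\alpha$.
\end{prop}

\textit{Proof:} Let $C$ be a projective elliptic curve, $a\in C$ a point of order $2$, and $L=\cO(a-0)$. The bundle $L$ is the pull-back of a $2$-torsion line bundle on $C/\langle a\rangle$. Let $\Gamma=\{1,g_1,g_2,g_3\}\simeq(\mathbb Z/2)^2$ act on $Y=C\times\mathbb P^1$ by
$$g_1(c,t)=(c+a,-t),\qquad g_2(c,t)=(c,1/t).$$
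Then $L$ is $\Gamma$-linearized on $Y$, with an invariant trivialization of $L^2$. This defines a coherent algebra
$$\cA=\cO_Y\oplus\cO_Yg_1\oplus Lg_2\oplus Lg_3$$
on $Y/\Gamma$. Its modules are the equivariant sheaves for the action of $\Gamma$ on $\Coh(Y)$ in which $g_1$ acts by pull-back, and $g_2,g_3$ act by pull-back followed by $\otimes L$.

Put $T=D^b\Coh(Y/\Gamma,\cA)=L_{parf}(Y)^\Gamma$. Invariants of a saturated dg-category under a finite group are saturated in characteristic zero \cite{pe}. The forgetful functor $z\mapsto\tilde z$ has a two-sided adjoint $\operatorname{Ind}$, and $\operatorname{Ind}w$ has underlying complex $\bigoplus_g gw$. The Serre functor is $-\otimes\omega_{\mathbb P^1}[2]$, with the natural linearization.

Consider the skyscraper sheaves at the points $(c,t)$ with $t\neq\pm1$, together with the line bundles of degree $0$ on the two fibres $t=\pm1$. The Fourier--Mukai transform along $C$ takes the latter to shifted skyscraper sheaves. So these objects $w$ form a bounded system of points on $Y$. The group $\Gamma$ permutes them freely. Hence the objects $\operatorname{Ind}w$ form a bounded system of points $\cP$ in $T$.

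Let $\cT$ be the class of coherent $\cA$-modules with no nonzero morphism to a member of $\cP$. It is a torsion class, so
$$\{E:H^i(E)=0\text{ for }i>1,\ H^1(E)\in\cT\}$$
is the aisle of a bounded t-structure. Its objects have no morphisms of negative degree to $\cP$. Conversely let $E$ have this property, with top cohomology $N=H^m(E)$ and $m\geq1$. Then $N\in\cT$, so $N$ is supported over $t=\pm1$. If $m\geq2$ we also have $\Ext^1(N,x)=0$ for all $x\in\cP$. The derived fibres of the Fourier--Mukai transform of $\tilde N$ then all lie in a single degree. This transform is thus a shifted vector bundle supported on two fibres, and $N=0$, which is absurd. So $m=1$, and $\cP$ cogenerates the t-structure.

Suppose now that $T\simeq L_{parf}^\alpha(X')$. The space $X'$ is connected. Indeed $T$ is generated by vector bundles, so every nonzero direct factor of $T$ contains a nonzero vector bundle, and such a bundle maps non-trivially to the indecomposable object $\operatorname{Ind}\cO_y$, for $y$ general.

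Let $z\in T$ correspond to a skyscraper sheaf on $X'$. The numbers $\chi(F,\tilde z)=\chi(\operatorname{Ind}F,z)$ are independent of $z$. Hence so are the rank and degree of the direct image of $\tilde z$ on $C$. As $S_Tz$ is a shift of $z$, we have $z\otimes\omega_{\mathbb P^1}\simeq z$, and $z$ is supported on finitely many fibres. As $\End(z)=k$, they form a single $\Gamma$-orbit.

The two fixed points of $g_i$ on $\mathbb P^1$ form an orbit. Since skyscraper sheaves span, one of them, $z_i$, is supported over this orbit. It is induced from a $g_i$-equivariant complex $w$ supported over one fixed point, with $\End(w)^{g_i}=k$. Choose a coordinate $s$ at this point with $g_i^*s=-s$. The form $ds$ is anti-invariant, so $z_i\otimes\omega_{\mathbb P^1}\simeq z_i$ provides an anti-invariant automorphism of $w$. Thus $\End(w)\simeq k\times k$, and $g_i$ exchanges the factors. We obtain
$$w=w_i\oplus g_iw_i,\qquad\End(w_i)=k,\qquad g_iw_i\not\simeq w_i.$$

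The nilpotent endomorphism $s$ of $w_i$ is zero. So $w_i$ is a summand of the direct image of its derived restriction to the fibre. Complexes on $C$ are sums of shifted sheaves, and therefore $w_i$ is a shift of a sheaf on the fibre with only scalar endomorphisms. By Atiyah's classification \cite{at}, such a sheaf is determined by its rank and determinant.

For a complex of rank $r$ and degree $e$, the elements $g_1,g_2,g_3$ multiply the determinant by $L^e$, $L^r$, $L^{r+e}$ respectively. Let $(r_i,e_i)$ be the rank and degree of $w_i$. Then $e_1$, $r_2$ and $r_3+e_3$ are all odd. But $\tilde z_i$ has rank and degree $4(r_i,e_i)$, so $(r_i,e_i)$ does not depend on $i$. This is a contradiction. \hfill $\Box$ \\

The simple objects of the cogenerated heart are the members of $\cP$, by the argument of \cite[Lem. 5.5]{tv2}. So this heart is not noetherian, by corollary \ref{cpoints}. On the other hand, with its standard t-structure $T$ satisfies the conditions of theorem \ref{tstack}. Our theorems thus apply to dg-categories that admit no system of points satisfying the hypotheses of \cite[Thm. 7.2]{tv2}. \\

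\textbf{An unbounded system of clusters.} We modify a threefold along infinitely many curves, by analogy with na\"\i ve blowing up \cite{krs}. Let $k=\mathbb C$, and take a rational elliptic surface with infinitely many sections $\sigma_i$. Let $Y$ be its fibre product with its translate by a very general automorphism of $\mathbb P^1$. Only countably many fibres are singular or contain a point common to two sections. So $Y$ is smooth, and the rational curves $C_i=(\sigma_i,\sigma_i)$ are disjoint, with normal bundle $\cO(-1)^2$. Fix an ample bundle $H$, and integers $a_i$ with $a_i/(H\cdot C_i)\to\infty$.

For a finite set $I$, let $f$ be the contraction of the $C_i$, $i\in I$, to nodes of an algebraic space \cite{ar2}. \'Etale locally near the $i$-th node there is a line bundle $\cO(1)$ of degree $1$ on $C_i$. Put $\mathcal V=\cO(-a_i)\oplus\cO(1-a_i)$. By Van den Bergh's description \cite{vdb} of Bridgeland's perverse sheaves, the conditions
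$$R^1f_*(\mathcal V^\vee\otimes N)=0\qquad\text{and}\qquad f_*(\mathcal V^\vee\otimes N)=0$$
define a torsion pair $(\cT_I,\cF_I)$ in $\Coh(Y)$, with $\cF_I$ supported on the curves. The tilted heart $\cH_I=\langle\cF_I[1],\cT_I\rangle$ is locally the category of coherent modules over the endomorphism algebra of the tilting bundle $\mathcal V$. In particular it is noetherian, and its simple objects over the $i$-th node form the cluster
$$B_i=\{\cO_{C_i}(-a_i),\ \cO_{C_i}(-a_i-1)[1]\}.$$

Every coherent sheaf is a quotient of a sum of copies of some $H^{-n}$, and so lies in $\cT_{\{i\}}$ for almost all $i$. Hence $(\cT,\cF)=(\bigcap\cT_I,\bigcup\cF_I)$ is a torsion pair. Let $\cH$ be the tilted heart. Each of its objects lies in $\cH_I$ for all large $I$.

Let $(E_n)$ be an ascending chain of subobjects of $E\in\cH$. Replacing $E$ by a quotient, we may assume that the cohomology sheaves satisfy $H^0(E)=H^0(E/E_n)$. Along a curve not meeting the support of $H^{-1}(E)$ we then have $H^{-1}(E/E_n)\simeq H^0(E_n)$, which lies in $\cF\cap\cT=0$. So the chain lies in a single $\cH_I$, and $\cH$ is noetherian.

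A nonzero object of $\cH$ either maps onto a skyscraper sheaf outside $\bigcup C_i$, or is supported on finitely many $C_i$. The simple objects are therefore these skyscraper sheaves and the members of the $B_i$. They form a system of clusters, which is unbounded since $\chi(\cO_{C_i}(-a_i))\to-\infty$. \\

\textbf{Principal parts.} Let $C$ be a smooth projective curve, and let $J$ be the exact endofunctor of $\Coh(C)$ whose kernel is the structure sheaf of the first infinitesimal neighbourhood of the diagonal. Let $\cH$ be the noetherian category of triples $(N_1,N_2,J(N_1)\to N_2)$. Then $T=D^b(\cH)$ is a gluing of two copies of $L_{parf}(C)$ along a perfect bimodule, and so is saturated \cite{or}.

There are two simple objects over each point of $C$. These pairs are bounded and mutually orthogonal. Each generates the category of finite length modules over the noetherian algebra
$$R=\begin{pmatrix}k[[s]]&0\\k[[s,t]]/(s-t)^2&k[[t]]\end{pmatrix}.$$
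A central element is a pair $(f,g)$ with $f(s)\equiv g(t)$ modulo $(s-t)^2$. This forces $f=g$ and $f'=0$, so the centre is $k$. The pairs are therefore not clusters, and the t-structure is not of the form (b) of theorem \ref{tmain}. Finiteness over the centre in definition \ref{dcluster} thus cannot be weakened to being noetherian with a polynomial identity.

\end{document}
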